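\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Point Derivations and Difference Quotients]{Point Derivations and Difference Quotients for Analytic Lipschitz Functions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bdy}{\textup{bdy}}
\newcommand{\clos}{\textup{clos}}
\newcommand{\lip}{\textup{lip}}
\newcommand{\Lip}{\textup{Lip}}

\begin{document}
\begin{abstract}
We give a short proof of O'Farrell's theorem about holomorphic functions of class $\lip\alpha$, $0<\alpha<1$, on a bounded open plane set: a normalised continuous point derivation at a boundary point is the limit of the difference quotients along a set of full area density. We apply the derivation to a divided difference and bound the result by a single potential. The proof needs no capacities, distributions or approximation theorems, and it gives convergence in the dual norm.
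\end{abstract}

\maketitle

\section{Introduction}
This note returns to a question studied by O'Farrell in \cite{O1,O2}: when can an abstract point derivation be computed from difference quotients?

Let $0<\alpha<1$ and let $U\subset\C$ be bounded and open. Write
$$
\Delta f(z,w):=\frac{f(z)-f(w)}{|z-w|^\alpha},\qquad
\|f\|':=\sup_{z\ne w}|\Delta f(z,w)|.
$$
A function $f$ is of class $\lip\alpha$ if $\|f\|'<\infty$ and $\Delta f(z,w)\to0$ uniformly as $|z-w|\to0$. The algebra $A=A_\alpha(U)$ consists of the holomorphic $\lip\alpha$ functions on $U$, with the norm $\sup|f|+\|f\|'$. Its elements extend by continuity to $\lip\alpha$ functions on $\clos(U)$, with the same norm.

A \emph{point derivation} at $b\in\bdy(U)$ is a linear functional $\partial$ on $A$ such that $\partial(fg)=f(b)\,\partial g+g(b)\,\partial f$. It is \emph{normalised} if $\partial z=1$. Every nonzero continuous point derivation is a multiple of a unique normalised one. (This is well known, and we include a direct proof in Subsection \ref{SS:norm}.) With $m$ denoting area and $\B(b,r)$ a closed disc, a set $E$ has \emph{full area density} at $b$ if $m(\B(b,r)\setminus E)=o(r^2)$ as $r\downarrow0$.

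We shall prove the following.

\begin{theorem}\label{T:main}
Let $0<\alpha<1$, and let $b$ be a boundary point of the bounded open set $U\subset\C$. Assume that $A=A_\alpha(U)$ has a nonzero continuous point derivation at $b$, and denote the normalised one by $\partial$. Then there are a set $E\subset U$ of full area density at $b$ and a function $\epsilon(r)$, tending to $0$ as $r\downarrow0$, such that
$$
\left|\frac{f(a)-f(b)}{a-b}-\partial f\right|\le\epsilon(|a-b|)\,\|f\|',
\quad\forall a\in E,\ \forall f\in A.
$$
In particular,
$$
\lim_{E\ni a\to b}\frac{f(a)-f(b)}{a-b}=\partial f,\quad\forall f\in A.
$$
\end{theorem}

The last assertion is the main theorem of \cite{O2}. Nontangential approach had been treated in \cite{O1}, and the analogue for uniform limits of rational functions is due to Wang \cite{W}. The proof in \cite{O2} uses Wiener-type estimates for Riesz capacities and Cauchy transforms of distributions. It also uses two results of Lord and O'Farrell \cite{LO}: the density in $A$ of the functions holomorphic near $b$, and the Hausdorff content criterion for the existence of $\partial$.

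The closest earlier argument is Deterding's \cite{D}. His approximate Taylor theorem covers derivations of every order, and its first-order case is essentially the uniform estimate above. He replaces capacities by averages over discs. He then constructs a formula for evaluation at $a$, shows that its normalising factor stays away from zero, and controls the resulting terms by six potentials.

We keep two ingredients of these proofs. One is de Leeuw's representation of functionals on $\lip\alpha$ by measures \cite{dL}. The other is the averaging of a potential over small discs, which goes back to Browder \cite{B} and is used in \cite{D}. The simplification lies in the treatment of the divided difference
$$
g_a(z):=\frac{f(z)-f(a)}{z-a}.
$$
This function is behind the earlier proofs too, but there the contributions of $f(z)/(z-a)$ and $f(a)/(z-a)$ are estimated separately. Neither term belongs to $A$ in general, and separating them loses a cancellation. If $g_a$ is kept whole, then the error in the theorem is exactly $(a-b)\,\partial g_a$, and one elementary inequality (Lemma \ref{L:key}) bounds it by one potential. No formula for evaluation at $a$ is needed, and nothing from \cite{LO}.

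Section \ref{S:prelim} records two standard facts. In Section \ref{S:est} we estimate $g_a$ and check that $U$ itself has full density at $b$. The theorem is proved in Section \ref{S:proof}, and Section \ref{S:remarks} contains some remarks.

\section{Preliminaries}\label{S:prelim}

\subsection{Standing Conventions}
We translate so that $b=0$, and put
$$
Y:=\clos(U),\qquad \Omega:=\{(z,w)\in Y\times Y:z\ne w\},\qquad \B_r:=\B(0,r).
$$
By the Leibniz rule, the normalised derivation satisfies
\begin{equation}\label{E:leibniz}
\partial1=0,\qquad \partial(zh)=h(0),\quad\forall h\in A.
\end{equation}

\subsection{The Representing Measure}\label{SS:measure}
We recall de Leeuw's argument. Since $\partial$ is continuous and $\partial f=\partial(f-f(0))$, there is a constant $C$ with $|\partial f|\le C\|f\|'$. The $\lip\alpha$ condition says that $\Delta f\in C_0(\Omega)$. Thus $\Delta f\mapsto\partial f$ is a well-defined bounded functional on a subspace of $C_0(\Omega)$. The Hahn--Banach and Riesz theorems give a finite complex Borel measure $\mu$ on $\Omega$ such that
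\begin{equation}\label{E:rep}
\partial f=\int_\Omega\Delta f\,d\mu,\quad\forall f\in A.
\end{equation}
The same applies to any continuous linear functional on $A$ that annihilates the constants.

\subsection{An Integral over a Disc}
For $a,z,w\in\C$ we write
$$
\rho=\rho(a,z,w):=\min\{|z-a|,|w-a|\}.
$$
Let $0<s<2$. Among discs of radius $r$, the one centred at $z$ gives the largest integral of $a\mapsto|z-a|^{-s}$. Since $\rho^{-s}\le|z-a|^{-s}+|w-a|^{-s}$, it follows that
\begin{equation}\label{E:disc}
\int_{\B_r}\rho^{-s}\,dm(a)\le\frac{4\pi}{2-s}\,r^{2-s},\quad\forall z,w\in\C.
\end{equation}

\section{Two Estimates}\label{S:est}

\subsection{Estimate for the Divided Difference}
For $a\in\C$ and $(z,w)\in\Omega$, define
$$
k(a,z,w):=2\min\left\{\frac1\rho,\ \frac{\rho^{\alpha-1}}{|z-w|^\alpha}\right\},
$$
with the value $+\infty$ when $\rho=0$.

\begin{lemma}\label{L:key}
Let $f\in A$, $\|f\|'\le1$ and $a\in U$. Then $g_a$, with $g_a(a):=f'(a)$, belongs to $A$, and
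$$
|\Delta g_a(z,w)|\le k(a,z,w),\quad\forall(z,w)\in\Omega.
$$
\end{lemma}

\begin{proof}
Write $g=g_a$. In proving the inequality we may assume that $\rho>0$. Both $|g(z)|$ and $|g(w)|$ are at most $\rho^{\alpha-1}$, so
$$
|\Delta g(z,w)|\le\frac{2\rho^{\alpha-1}}{|z-w|^\alpha}.
$$
This is the required bound if $|z-w|\ge\rho$. If $|z-w|<\rho$, use the identity
\begin{equation}\label{E:g}
(w-a)\bigl(g(z)-g(w)\bigr)=f(z)-f(w)-(z-w)g(z).
\end{equation}
The right side has modulus at most $|z-w|^\alpha+|z-w|\rho^{\alpha-1}\le2|z-w|^\alpha$. Hence $|\Delta g(z,w)|\le2/\rho$, which is the required bound in this case.

The function $g$ is holomorphic on $U$ and bounded on $Y$. To check the $\lip\alpha$ condition, choose $\delta>0$ with $\B(a,2\delta)\subset U$, and let $|z-w|<\delta$. Either both points lie in that disc, where $g'$ is bounded, or $|w-a|\ge\delta$ and we may divide \eqref{E:g} by $w-a$. In both cases $\Delta g(z,w)\to0$ uniformly as $|z-w|\to0$.
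\end{proof}

\subsection{A Density Lemma}
The next fact is deduced in \cite{O2} from the criterion of \cite{LO}. It also follows directly from the classical H\"older estimate for Cauchy transforms.

\begin{lemma}\label{L:density}
We have $m(\B_r\setminus U)=O(r^{3-\alpha})$. In particular, $U$ has full area density at $0$.
\end{lemma}

\begin{proof}
For a bounded Borel function $\phi$ on a compact set $F\subset\B_r$, put
$$
\hat\phi(z):=\int_F\frac{\phi(a)}{a-z}\,dm(a).
$$
For $0<\beta<1$ we have
$$
\left|\frac1{a-z}-\frac1{a-w}\right|
\le\min\left\{\frac2\rho,\frac{|z-w|}{\rho^2}\right\}
\le\frac{2|z-w|^\beta}{\rho^{1+\beta}},
$$
so \eqref{E:disc} gives
\begin{equation}\label{E:cauchy}
|\hat\phi(z)-\hat\phi(w)|\le\frac{8\pi}{1-\beta}\,r^{1-\beta}\,|z-w|^\beta\sup|\phi|.
\end{equation}
Taking $\beta>\alpha$, we see that $\hat\phi$ is of class $\lip\alpha$. It is holomorphic off $F$.

Now let $F=\B_r\setminus U$, and let $h_1,h_2\in A$ be the transforms of $\phi(a)=a$ and $\phi(a)=a^2$. Then $h_2-zh_1$ is constant. By \eqref{E:leibniz}, and \eqref{E:cauchy} with $\beta=\alpha$,
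\[
m(F)=h_1(0)=\partial h_2\le C\|h_2\|'\le\frac{8\pi C}{1-\alpha}\,r^{3-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of Theorem}\label{S:proof}

Let $f\in A$ and $a\in U$. By homogeneity we may assume that $\|f\|'\le1$. Applying $\partial$ to $f-f(a)=(z-a)g_a$ and using \eqref{E:leibniz}, we get $\partial f=g_a(0)-a\,\partial g_a$. So \eqref{E:rep} and Lemma \ref{L:key} give
\begin{equation}\label{E:error}
\left|\frac{f(a)-f(0)}a-\partial f\right|=|a|\,|\partial g_a|\le|a|\,P(a),
\end{equation}
where the Borel function
$$
P(a):=\int_\Omega k(a,z,w)\,d|\mu|(z,w)\in[0,+\infty]
$$
does not depend on $f$.

Define $\epsilon(r)>0$ by
$$
\epsilon(r)^2:=8\pi\int_\Omega\min\left\{1,\frac{r^\alpha}{|z-w|^\alpha}\right\}d|\mu|(z,w).
$$
Since $z\ne w$ on $\Omega$, dominated convergence shows that $\epsilon(r)\to0$ as $r\downarrow0$. Also $\epsilon(r)/r$ is decreasing, because the integrand divided by $r^2$ is decreasing. Tonelli's theorem and the cases $s=1$ and $s=1-\alpha$ of \eqref{E:disc} yield
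\begin{equation}\label{E:mean}
\int_{\B_r}P\,dm\le r\,\epsilon(r)^2.
\end{equation}

Take
$$
E:=\{a\in U:|a|\,P(a)\le\epsilon(|a|)\}.
$$
By \eqref{E:error}, the inequality of the theorem holds on $E$. At each point $a$ of $(U\cap\B_r)\setminus E$ we have $P(a)>\epsilon(|a|)/|a|\ge\epsilon(r)/r$, so by \eqref{E:mean} this set has area at most $r^2\epsilon(r)$. With Lemma \ref{L:density}, we obtain
$$
m(\B_r\setminus E)\le r^2\epsilon(r)+O(r^{3-\alpha})=o(r^2).
$$
Thus $E$ has full area density at $0$, and the theorem is proved.\qed

\section{Remarks}\label{S:remarks}

\subsection{}\label{SS:norm}
The phrase ``the normalised derivation'' presupposes that a continuous point derivation $D$ at $0$ with $Dz=0$ must vanish. In \cite{O1} this is derived from the approximation result \cite[Lemma 1.1]{LO}. The estimates above also prove it.

Let $\mu$ represent $D$ as in Subsection \ref{SS:measure}, and define $P$ and $\epsilon\ge0$ from this measure, so that \eqref{E:mean} holds. Given $f\in A$, extend its real and imaginary parts $u$ to $\C$ by McShane's formula $\inf_{w\in Y}\bigl(u(w)+\|u\|'|z-w|^\alpha\bigr)$, and scale so that $\|f\|'\le1$ on $\C$. Then $g_a$ is defined and holomorphic on $U$ for every $a\in\C$, and the inequality of Lemma \ref{L:key} holds with the same proof. As in Vitushkin's localisation method, put
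$$
G_j(z):=\int_{\B_r}a^jg_a(z)\,dm(a),\qquad j=0,1.
$$
We have $G_j=\widehat{\phi f}-f\hat\phi$, where $\phi(a)=a^j$ on $F=\B_r$, so $G_j$ is of class $\lip\alpha$ on $Y$ by \eqref{E:cauchy}. It is holomorphic on $U$ by the theorems of Fubini and Morera. Now $zG_0-G_1-\pi r^2f$ is constant and $D(zG_0)=0$, so
$$
\pi r^2|Df|=|DG_1|\le r\int_{\B_r}P\,dm\le r^2\epsilon(r)^2.
$$
Letting $r\downarrow0$ gives $Df=0$.

\subsection{}
The argument also recovers the higher-order theorem of \cite{D}. Let $D_0f=f(0)$, and let $D_1,\dots,D_n$ be continuous linear functionals on $A$ with $D_j1=0$ and $D_j(zh)=D_{j-1}h$. These are the relations satisfied by the Taylor coefficients $f^{(j)}(0)/j!$. Then $D_jf=D_{j-1}g_a-aD_jg_a$ for $j\ge1$, and telescoping gives
$$
f(a)-\sum_{j=0}^na^jD_jf=a^{n+1}D_ng_a.
$$
Lemma \ref{L:density} applies, since $D_1$ satisfies \eqref{E:leibniz}. Taking $\mu$ to represent $D_n$ in Section \ref{S:proof}, we find that this remainder has modulus at most $|a|^n\epsilon(|a|)\|f\|'$ on a set of full area density at $0$.

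\end{document}
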